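\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=30mm]{geometry}

\numberwithin{equation}{section}
\newtheorem{theo}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}
\newtheorem{defi}{Definition}

\newcommand{\R}{\mathbb{R}}
\newcommand{\dv}{\operatorname{div}}
\newcommand{\curl}{\operatorname{curl}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\bfeta}{\boldsymbol{\eta}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bh}{\mathbf{h}}
\newcommand{\bff}{\mathbf{f}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bmm}{\mathbf{m}}
\newcommand{\bl}{\mathbf{l}}
\newcommand{\bk}{\mathbf{k}}
\newcommand{\bA}{\mathbf{A}}
\newcommand{\bB}{\mathbf{B}}
\newcommand{\bC}{\mathbf{C}}
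\newcommand{\bV}{\mathbf{V}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\E}{\mathcal{E}}

\title{On the Stationary Navier--Stokes Equations with Arbitrary Fluxes in 3D Domains with Narrowing Outlets and Cusps}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The Ladyzhenskaya--Solonnikov theorem gives a steady viscous flow with arbitrary fluxes through outlets whose width $g$ is bounded from below. We consider three dimensional outlets without this lower bound, in which the local Reynolds number is unbounded for every nonzero flux. We prove that the no-slip problem has a weak solution for all fluxes if $g'=o(g^{3/2})$ as $g\to0$. This includes $g(t)=(1+t)^{-\alpha}$ with $0<\alpha<2$, and no symmetry is required. For axially symmetric data we also obtain flows with a point source or sink of any strength at a contact point of two walls, provided that the order of contact exceeds $5/2$. The dissipation of these solutions obeys a bound whose leading term does not depend on the viscosity.
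\end{abstract}

\section{Introduction}

This paper deals with the stationary Navier--Stokes problem
\begin{equation}\label{NS}
\left\{\begin{array}{rcll}
-\nu\Delta\bu+(\bu\cdot\nabla)\bu+\nabla p&=&\bff&\text{in }\Omega,\\
\dv\bu&=&0&\text{in }\Omega,\\
\bu&=&\ba&\text{on }\partial\Omega,\\[2pt]
\displaystyle\int_{\Sigma_j}\bu\cdot\bn\,dS&=&F_j,&j=1,\dots,J,
\end{array}\right.
\end{equation}
in a domain $\Omega\subset\R^3$ with $J$ ends. An end is either a tube going to infinity (an outlet) or a gap between two walls which closes at a point (a cusp), and $\Sigma_j$ is its cross section. The unknowns are the velocity $\bu$ and the pressure $p$. The viscosity $\nu>0$, the force $\bff$, the compactly supported boundary value $\ba$ and the fluxes $F_j$ are given. We are interested in ends whose width $g$ becomes arbitrarily small.

For bounded domains the existence theory goes back to J.~Leray \cite{Leray} and E.~Hopf \cite{Hopf}. J.~Heywood \cite{Heywood} observed that in a domain with several outlets the fluxes form part of the data. Solutions with a finite Dirichlet integral in widening outlets were constructed by V.A.~Solonnikov and K.~Pileckas \cite{SP}, and flows with small flux in cylindrical outlets by C.J.~Amick \cite{Amick}. In 1980 O.A.~Ladyzhenskaya and V.A.~Solonnikov \cite{LS} (see also \cite{Sol}, \cite{Galdi}) proved solvability for arbitrary fluxes, allowing the Dirichlet integral to be infinite. In their theory the width is a Lipschitz function with
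\begin{equation}\label{lower}
g(t)\ge g_0>0 .
\end{equation}
Nonhomogeneous boundary values in domains with outlets were treated later in \cite{KP} and, for plane domains, in \cite{CKPX}, \cite{GKRS}.

In the plane a vanishing width is not an obstacle. Flows with a source or sink at a plane cusp were constructed by K.~Kaulakyt\.e, N.~Klovien\.e and K.~Pileckas \cite{KKP}, \cite{KK}, and their asymptotics was found in \cite{PR}. The reason is that the local Reynolds number
\[
R=\frac{\text{mean speed}\times\text{width}}{\nu}
\]
of a plane channel equals $|F|/\nu$, whatever the width. In a three dimensional tube, on the contrary, $R$ is of order $|F|/(\nu g)$. Thus $R\to\infty$ as $g\to0$, and the problem has large data however small the flux is. Hopf's extension of the flux then has a Dirichlet integral which is exponentially large in $R$ (see Remark~\ref{hopfbad}), and the local energy estimates of \cite{LS} do not close. We know of no existence theorem for \eqref{NS} with a nonzero flux through a three dimensional outlet violating \eqref{lower}, or through a three dimensional cusp point.

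We prove that \eqref{NS} has a weak solution whenever the product $|g'|\,R^{3/2}$ is small at the places where $R$ is large (Theorem~\ref{main}). In particular, \emph{all} fluxes and viscosities are admissible in the following two cases:
\begin{itemize}
\item outlets with $g'=o(g^{3/2})$ as $g\to0$, for example $g(t)=(1+t)^{-\alpha}$, $0<\alpha<2$; for $\alpha>1/2$ such an outlet has finite volume;
\item gaps $b_-r^\lambda<x_3<b_+r^\lambda$, $r=\sqrt{x_1^2+x_2^2}$, with $\lambda>5/2$, if the domain and the data are axially symmetric.
\end{itemize}
Faster narrowing, conical points and contacts of lower order remain open (see Remark~\ref{open}).

Our flux carrier has Hopf's logarithmic profile where $R$ is bounded. Where $R$ is large it turns into a plug flow with a boundary layer of relative thickness $1/R$. Profiles of the latter kind were introduced by C.R.~Doering and P.~Constantin \cite{DC}, \cite{CD} to bound the dissipation of turbulent shear and channel flows; see \cite{Wang}, \cite{Kumar} for curved walls. The plug is not small, but its contribution to the convective term is, after an integration by parts, of the order of $|g'|R$. The resulting carrier is only polynomially large in $R$, and this is enough for estimates of Saint-Venant type.

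\section{Main Notation and Auxiliary Results}

We use the standard Lebesgue and Sobolev spaces, with the same symbols for scalar and vector functions, and we write $\|\cdot\|_G$ for the norm of $L^2(G)$. If $G$ is a bounded domain, $H(G)$ consists of the solenoidal fields in $W^{1,2}_0(G)$. Elements of $W^{1,2}_0(G)$ are always extended by zero. The set of smooth solenoidal fields with compact support in $\Omega$ is $J_0^\infty(\Omega)$. By $\mathcal D^*(\Omega)$ we mean the space of distributions $\bff$ such that
\[
|\langle\bff,\bfeta\rangle|\le\|\bff\|_*\|\nabla\bfeta\|_\Omega\qquad\forall\,\bfeta\in C_0^\infty(\Omega)
\]
with a finite constant $\|\bff\|_*$. A vector field is axially symmetric if its cylindrical components do not depend on the angle; swirl is allowed.

The first two lemmas are classical (see \cite{Lad}, \cite{Galdi}).

\begin{lem}[Hardy's inequality]\label{hardy}
If $\Pi\subset\R^n$, $n\ge1$, is a bounded Lipschitz domain, then
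$\|w/\dist(\cdot,\partial\Pi)\|_\Pi\le c(\Pi)\|\nabla w\|_\Pi$ for all $w\in W^{1,2}_0(\Pi)$.
\end{lem}

\begin{lem}\label{bog}
Let $\Pi\subset\R^n$, $n\ge2$, be a bounded Lipschitz domain and let $\phi\in L^2(\Pi)$ have zero mean. Then $\phi=\dv\bz$ for some $\bz\in W^{1,2}_0(\Pi)$ with $\|\nabla\bz\|_\Pi\le c(\Pi)\|\phi\|_\Pi$. Consequently, every field in $W^{1/2,2}(\partial\Pi)$ with zero total flux has a solenoidal extension in $W^{1,2}(\Pi)$.
\end{lem}

The next lemma is a local form of Hopf's construction (compare \cite{KP}). We indicate the proof.

\begin{lem}\label{hopf}
Let $\Omega\subset\R^3$ be a domain and let $\Gamma_0$ be a connected, relatively open, locally Lipschitz part of $\partial\Omega$. Let $\bh\in W^{1/2,2}(\Gamma_0)$ have compact support and zero flux. There is a bounded open set $G\subset\Omega$ with $\overline G\cap\partial\Omega\subset\Gamma_0$ and the following property. For every $\mu>0$ there is a solenoidal field $\bA_0\in W^{1,2}(\Omega)\cap L^6(\Omega)$, vanishing outside $G$ and equal to $\bh$ on $\Gamma_0$, such that
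\begin{equation}\label{hopf1}
\big\|\,|\bA_0|\,w\big\|_G\le\mu\|\nabla w\|_G
\end{equation}
for all $w\in W^{1,2}(G)$ vanishing on $\Gamma_0\cap\partial G$.
\end{lem}

\begin{proof}
Cover the support of $\bh$ by finitely many small cylinders $C_i$ such that, in a neighbourhood of $\overline{C_i}$, the domain $\Omega$ is the subgraph of a Lipschitz function. Add further cylinders so that the union of the patches $\Gamma_0\cap C_i$ is connected, and put $G=\Omega\cap\bigcup C_i$. Using a partition of unity and moving flux across the overlaps, we write $\bh$ as a sum of fields $\bh_i$ with zero flux and compact support in one patch. It suffices to treat each $\bh_i$.

The surface $\Gamma_0$ cuts $C_i$ into two Lipschitz domains. By Lemma~\ref{bog} we extend $\bh_i$ to both of them as a solenoidal field vanishing on $\partial C_i$. This gives a solenoidal field in $W^{1,2}(\R^3)$ supported in the convex set $\overline{C_i}$. Such a field equals $\curl\bZ$ for some $\bZ\in W^{2,2}(\R^3)$ supported in $\overline{C_i}$ (see \cite{CM}); in particular $\bZ$ is bounded. Let $\chi$ be Hopf's smooth cut-off function: $0\le\chi\le1$, $\chi=1$ near $\partial\Omega$, $\chi=0$ where $\dist(x,\partial\Omega)\ge\mu'$, and $|\nabla\chi|\le\mu'/\dist(x,\partial\Omega)$. The field $\curl(\chi\bZ)$ extends $\bh_i$. By the one dimensional Hardy inequality along the axis of $C_i$ and by the Sobolev inequality,
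\[
\big\|\,|\curl(\chi\bZ)|\,w\big\|_G\le c(G)\big(\mu'\|\bZ\|_{L^\infty}+\|\chi\curl\bZ\|_{L^3(G)}\big)\|\nabla w\|_G .
\]
The factor in brackets tends to zero with $\mu'$.
\end{proof}

\section{Formulation of the Problem}

We describe the two kinds of ends in suitable Cartesian coordinates $x=(x',x_3)$, $r=|x'|$. On each end we introduce a longitudinal coordinate $t$, a transversal coordinate $s\in[0,1]$ and a normalized distance $d$ to the wall. The cross section $\{t=\mathrm{const}\}$ is denoted by $\Sigma(t)$ and its area by $S(t)$.

An \emph{outlet} is a set
\[
D=\{x:\ x_3\ge0,\ x'/g(x_3)\in\sigma\}.
\]
Here $\sigma\subset\R^2$ is a bounded domain, star-shaped with respect to a disc centred at the origin, and $g\in C^2([0,\infty))$ is a positive function with
\begin{equation}\label{L}
|g'|+|g\,g''|\le L
\end{equation}
for some $L\ge1$. Neither monotonicity nor \eqref{lower} is assumed. The domain $\sigma$ is Lipschitz, and $\sigma=\{\rho<1\}$ with a Lipschitz function $\rho$ which is positively homogeneous of degree one. We set
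\[
t=x_3,\qquad s=\frac{\rho^2(x')}{g^2(t)},\qquad d=1-s,\qquad S=|\sigma|\,g^2 .
\]

A \emph{cusp} is a set
\[
D=\{x:\ 0<r\le r_0,\ b_-r^\lambda<x_3<b_+r^\lambda\},\qquad b_-<b_+,\quad\lambda>1,
\]
and $x=0$ is its cusp point. In this case we set
\[
t=r_0-r,\quad g(t)=(b_+-b_-)r^\lambda,\quad s=\frac{b_+r^\lambda-x_3}{g(t)},\quad d=\min\{s,1-s\},\quad S=2\pi rg .
\]
Then $|g'|=\lambda g/r$, and \eqref{L} holds for some $L\ge1$.

For both kinds of ends, the part of $\Sigma(t)$ on which $s$ runs over an interval of length $\ell$ has area $\ell S(t)$.

We make the following assumptions.

(i) The domain is a disjoint union $\Omega=\Omega_0\cup D_1\cup\dots\cup D_J$. The $D_j$ are outlets or cusps with disjoint closures, $\Omega_0$ is a bounded domain, and $\overline{\Omega_0}\cap\overline{D_j}=\overline{\Sigma_j(0)}$.

(ii) The wall $\Gamma$, that is, $\partial\Omega$ without the cusp points, is locally Lipschitz. The surfaces $\{s=1\}$ of all ends lie in one connected component $\Gamma_0$ of $\Gamma$.

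(iii) The force $\bff$ belongs to $\mathcal D^*(\Omega)$. The boundary value $\ba\in W^{1/2,2}(\Gamma)$ has compact support in $\Gamma_0\cap\partial\Omega_0$, and the necessary condition
\begin{equation}\label{comp}
\int_{\Gamma}\ba\cdot\bn\,dS+\sum_{j=1}^JF_j=0
\end{equation}
holds. The normal $\bn$ points outwards on $\Gamma$ and equals $\nabla t$ on cross sections.

(iv) If there is a cusp, then $\Omega$, all ends, $\ba$ and $\bff$ are axially symmetric with respect to one axis. We call this the symmetric case.

A typical domain with a cusp is a vessel containing a body which touches its bottom at one point. The fluid enters through the wall of the vessel and leaves through the point of contact.

In an end with flux $F$ the mean speed and the local Reynolds number are
\[
U(t)=\frac{|F|}{S(t)},\qquad R(t)=\frac{U(t)\,g(t)}{\nu}.
\]
In an outlet $U$ and $R$ are constant multiples of $g^{-2}$ and $g^{-1}$. In a cusp they are constant multiples of $g^{-1-1/\lambda}$ and $g^{-1/\lambda}$. Our main hypothesis is that there is a number $R_*$ such that in each end
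\begin{equation}\label{star}
|g'(t)|\,R^{3/2}(t)\le c_*\qquad\text{whenever }R(t)\ge R_* .
\end{equation}
The constant $c_*>0$ will be fixed in Section~5.

The letters $c,c_1,c_2,\dots$ stand for positive constants which depend only on the shapes of the ends, that is, on $\sigma$, $L$, $b_\pm$ and $\lambda$. The letters $K,K_0$ stand for constants which may also depend on $\Omega$, $\nu$, $R_*$ and the data. When we work in a single end we drop the index $j$.

As in \cite{SP}, each end is divided into blocks whose length is comparable to their width:
\[
t_0=0,\qquad t_{k+1}=t_k+\frac{g(t_k)}{2L},\qquad\omega_k=\{x\in D:\ t_k<t<t_{k+1}\}.
\]
The blocks exhaust the end, because $g$ is continuous and positive. We write $g_k$, $U_k$, $R_k$ for the values at $t_k$. By \eqref{L} we have $g_k/2\le g\le3g_k/2$ on $\omega_k$, so that $U$, $R$ and $S$ also vary by bounded factors on a block. For $\bk=(k_1,\dots,k_J)$ put
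\[
\Omega(\bk)=\Omega_0\cup\bigcup_{j=1}^J\{x\in D_j:\ t<t_{j,k_j}\},\qquad\Omega^{(l)}=\Omega(l,\dots,l).
\]
The space $W^{1,2}_{loc}$ consists of the functions belonging to $W^{1,2}(\Omega^{(l)})$ for all $l$, and $W$ is its subspace of functions vanishing on $\Gamma$. We apply Lemma~\ref{hardy} on the cross sections of an outlet, where $\dist(x'/g,\partial\sigma)\le cd$, and on the vertical segments of a cusp. This gives
\begin{equation}\label{H}
\Big\|\frac{w}{g}\Big\|_{\omega_k}\le\Big\|\frac{w}{g\,d}\Big\|_{\omega_k}\le c\,\|\nabla w\|_{\omega_k}\qquad\forall\,w\in W .
\end{equation}

\begin{remark}\label{hopfbad}
Hopf's construction produces solenoidal fields $\bA$, vanishing on the wall of an outlet, for which $\|\,|\bA|\,w\|_{\omega_k}\le\nu\|\nabla w\|_{\omega_k}$ for all $w\in W$. Such a field is very large if $R_k$ is large. Indeed, taking $w=\min\{d,2^{-i}\}$ on $\omega_k$ and using the Cauchy--Schwarz inequality, we see that the integral of $|\bA|$ over the layer $\{2^{-i}<d<2^{1-i}\}\cap\omega_k$ is at most $c\nu|\omega_k|/g_k$. By the flux condition the integral over all of $\omega_k$ is at least $c^{-1}\nu R_k|\omega_k|/g_k$. Hence half of it comes from the set $\{d<2^{-n}\}$, where $n$ is the integer part of $R_k/c$. Now \eqref{H} gives
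\[
\|\nabla\bA\|^2_{\omega_k}\ge c^{-1}\,8^{n}\,|\omega_k|\,U_k^2/g_k^2 .
\]
\end{remark}

We therefore have two tasks. The first is to construct an extension of the data which satisfies a Leray--Hopf inequality and grows only polynomially with $R$. The second is to derive from it local estimates which do not depend on where the ends are truncated.

\section{Construction of the Extension}

Dividing $\bu$, $\ba$, $F_j$ by $\nu$ and $p$, $\bff$ by $\nu^2$ does not change $R$. Hence in all proofs we take $\nu=1$. The extension has the form
\[
\bA=\bA_0+\sum_{j=1}^J\bA_j .
\]
The field $\bA_j$ picks up the flux $F_j$ at the wall of the first block of $D_j$ and carries it along this end. The field $\bA_0$ corrects the boundary values.

The construction contains a parameter $\varepsilon\in(0,1/4]$. We assume \eqref{star} with $c_*\le\varepsilon$. We enlarge $R_*$ so that $R_*\ge1$ and $R\le R_*$ on the first block of each end. Then
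\begin{equation}\label{slope}
|g'|\le\frac{\varepsilon}{R}\qquad\text{whenever }R\ge R_* .
\end{equation}

\subsection{Construction of the Flux Carriers $\bA_j$}

Fix an end. If its flux is zero, all fields defined below are taken to be zero, so let $F\ne0$. Put $\be=\nabla t$ and
\begin{align*}
\bmm&=\Big(\frac{g'}{g}\,x',\,1\Big),&\bl&=\Big(\frac{x'}{2s},\,0\Big)&&\text{in an outlet},\\
\bmm&=-\be_r-\frac{\lambda x_3}{r}\,\be_3,&\bl&=-g\,\be_3&&\text{in a cusp}.
\end{align*}
A direct computation, which in an outlet uses $x'\cdot\nabla_{x'}s=2s$, shows that almost everywhere
\begin{equation}\label{frame}
\bmm\cdot\nabla t=\bl\cdot\nabla s=1,\qquad\bmm\cdot\nabla s=\bl\cdot\nabla t=0,\qquad\dv\frac{\bmm}{S}=\dv\frac{\bl}{S}=0 .
\end{equation}
From the explicit formulas and \eqref{L} we also get
\begin{equation}\label{geo}
|\bmm-\be|+g|\nabla\be|+\frac{g|S'|}{S}+\frac{g|R'|}{R}\le c|g'|,\qquad
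g|\nabla s|+g|\nabla\bmm|+\frac{g^2|R''|}{R}\le c .
\end{equation}
Moreover, $|\bl|+g|\nabla\bl|\le cg$ in a cusp and in the part $\{s\ge1/2\}$ of an outlet. The field $s\bl$ satisfies this bound in the whole end.

Fix a smooth function $\zeta$ with $0\le\zeta\le1$, $\zeta=1$ on $(-\infty,1/2]$ and $\zeta=0$ on $[1,\infty)$. We use two stream profiles.

The first is Hopf's profile $\Psi^H(s)$. It is a smooth function which vanishes for $s\le1-\varepsilon/R_*$, equals $1$ near $s=1$, and satisfies
\begin{equation}\label{psiH}
0\le\frac{d\Psi^H}{ds}\le\frac{\varepsilon}{R_*(1-s)} .
\end{equation}
It exists because $1/(1-s)$ is not integrable at $s=1$.

The second is the plug profile, which is used only where $R\ge R_*$. With $\delta(t)=\varepsilon/R(t)\le1/4$ it is given by
\[
\Psi^P(s,t)=\begin{cases}
s+(1-s)\,\zeta\Big(\dfrac{1-s}{\delta}\Big)&\text{in an outlet},\\[8pt]
s+(1-s)\,\zeta\Big(\dfrac{1-s}{\delta}\Big)-s\,\zeta\Big(\dfrac{s}{\delta}\Big)&\text{in a cusp}.
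\end{cases}
\]
Thus $\Psi^P=s$ for $d\ge\delta$, and $\Psi^P$ is constant near each wall. Let $\chi$ be the indicator function of the layer $\{d\le\delta\}$. Subscripts $s$ and $t$ denote partial derivatives in the variables $(s,t)$. By \eqref{geo},
\begin{equation}\label{psiP}
|\Psi^P_s-1|+\delta|\Psi^P_{ss}|+g|\Psi^P_{st}|+g^2|\Psi^P_{tt}|\le c\chi,\qquad g|\Psi^P_t|\le c|g'|\chi .
\end{equation}

We join the profiles by means of the functions
\[
\theta(t)=1-\zeta\Big(\frac{2t}{t_1}\Big),\qquad\beta(t)=1-\zeta\Big(\frac{R(t)}{2R_*}\Big).
\]
Note that $\beta=0$ for $R\le R_*$, in particular on the first block, and $\beta=1$ for $R\ge2R_*$. Also $\theta=1$ outside the first block, $g|\theta'|\le c$ and $g|\beta'|\le c|g'|$. Define
\begin{equation}\label{Aj}
\Psi=(1-\beta)\,\theta\,\Psi^H+\beta\,\Psi^P,\qquad\bA_j=\frac FS\big(\Psi_s\,\bmm-\Psi_t\,\bl\big).
\end{equation}
We split $\bA_j$ into the plug and the remainder,
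\[
\bB_j=\beta\,\frac FS\,\be,\qquad\bC_j=\bA_j-\bB_j .
\]
All three fields vanish near $\Sigma(0)$, and we extend them by zero to $\Omega$.

\begin{lem}\label{carrier}
The field $\bA_j$ is solenoidal, and it is Lipschitz on every truncated end. Its flux through $\Sigma(t)$ equals $F$ for $t\ge t_1$. Its trace on $\Gamma$ has compact support in $\{s=1,\ 0<t<t_1\}$ and has flux $-F$. Moreover,
\begin{equation}\label{BC}
|\bC_j|\le\frac{c\,\varepsilon}{g\,d},\qquad|\bB_j|\le U,\qquad|\nabla\bB_j|\le\frac{c\,\varepsilon}{g^2},
\end{equation}
and the function
$N=|\nabla\bA_j|+|\bA_j\otimes\bA_j-\bB_j\otimes\bB_j|+g\,|\dv(\bB_j\otimes\bB_j)|$
satisfies
\begin{equation}\label{N}
\int_{\omega_k}N^2\,dx\le\frac c\varepsilon\,q_k,\qquad\text{where}\quad q_k=\int_{\omega_k}(R+K_0)\,\frac{U^2}{g^2}\,dx .
\end{equation}
The constants $c$ do not depend on $\varepsilon$, and $K_0\ge1$ does not depend on $k$.
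\end{lem}

\begin{proof}
In the part $\{s\le1/2\}$ of an outlet we have $\Psi=\beta s$ and $\Psi_t\bl=\beta's\bl$. Hence there is no singularity on the axis, and $\bA_j$ is locally Lipschitz. By \eqref{frame}, $\dv\bA_j=(F/S)(\Psi_{st}-\Psi_{ts})=0$. The flux through $\Sigma(t)$ is
\[
F\big(\Psi(1,t)-\Psi(0,t)\big)=F\theta(t).
\]
Near $s=1$ we have $\Psi=\theta(t)$, and in a cusp $\Psi=0$ near $s=0$. This gives the support of the trace. Its flux follows from the divergence theorem in $\omega_0$.

To prove \eqref{BC} we write
\begin{equation}\label{Cj}
\bC_j=\frac FS\Big((\Psi_s-\beta)\,\bmm+\beta\,(\bmm-\be)-\Psi_t\,\bl\Big).
\end{equation}
Since $U/R=1/g$, it suffices to bound each of the three terms in brackets by $c\varepsilon/(Rd)$. We have
\[
\Psi_s-\beta=(1-\beta)\,\theta\,\Psi^H_s+\beta\,(\Psi^P_s-1).
\]
The first summand is present only for $R\le2R_*$, so \eqref{psiH} gives the bound. For the second we use \eqref{psiP} and $\chi\le\delta/d$. Next, $\beta|\bmm-\be|\le c\varepsilon/R$ by \eqref{geo} and \eqref{slope}. Finally,
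\[
\Psi_t=\theta'\,\Psi^H+\beta'(\Psi^P-\Psi^H)+\beta\,\Psi^P_t .
\]
The first summand lives where $R\le R_*$ and $d\le\varepsilon/R_*$. There $|\theta'\Psi^H\bl|\le c\le c\varepsilon/(Rd)$. The other two live where $R\ge R_*$, and after multiplication by $\bl$ they are at most $c|g'|\le c\varepsilon/R$. This proves the first inequality in \eqref{BC}, and the second is obvious. The field $\bB_j$ vanishes for $R\le R_*$, and elsewhere $|\nabla\bB_j|\le cU|g'|/g\le c\varepsilon/g^2$.

It remains to estimate $N$. By \eqref{BC} its last term is at most $cU/g$. Where $R\le2R_*$, we have $|\partial_s^m\partial_t^n\Psi|\le Kg^{-n}$ for $m+n\le2$. Hence $|\bA_j|+g|\nabla\bA_j|\le KU$ there. Since $U^2\le2R_*U/g$, we get $N\le KU/g$.

Where $R>2R_*$, we have $\Psi=\Psi^P$. Then \eqref{slope}, \eqref{geo}, \eqref{psiP} and \eqref{Cj} give
\[
|\bC_j|\le cU(\chi+\delta),\qquad|\nabla\bA_j|\le\frac{cU}{g}\Big(1+\frac\chi\delta\Big).
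\]
Therefore $|\bA_j\otimes\bA_j-\bB_j\otimes\bB_j|\le cU^2(\chi+\delta)$. As $U=\varepsilon/(g\delta)$, it follows that $N\le c(U/g)(1+\chi/\delta)$. The layer $\{d\le\delta\}$ occupies at most the fraction $2\delta$ of a cross section, so
\[
\int_{\Sigma(t)}N^2\,dS\le\frac{c\,S\,U^2}{\delta\,g^2}=\frac c\varepsilon\,S\,R\,\frac{U^2}{g^2}.
\]
The two cases together give \eqref{N}.
\end{proof}

By \eqref{BC} and \eqref{H}, for all $\bw,\bfeta\in W$,
\begin{equation}\label{eps}
\int_{\omega_k}\Big(|\bC_j|\,|\bw|\,|\nabla\bfeta|+|\nabla\bB_j|\,|\bw|\,|\bfeta|\Big)dx\le c_0\,\varepsilon\,\|\nabla\bw\|_{\omega_k}\|\nabla\bfeta\|_{\omega_k}.
\end{equation}
We now fix $\varepsilon\le1/4$ with $c_0\varepsilon\le1/8$. This number depends only on the shapes of the ends, so from here on it is absorbed in the constants $c$.

\subsection{Construction of the Extension $\bA_0$}

The field $\bh=\ba-\sum_j\bA_j|_\Gamma$ belongs to $W^{1/2,2}$ and has compact support in $\Gamma_0$. Its flux is zero by \eqref{comp} and Lemma~\ref{carrier}. Let $\bA_0$ be the extension of $\bh$ given by Lemma~\ref{hopf} with $\mu=1/8$, and choose $k_0\ge1$ such that $G\subset\Omega^{(k_0)}$. Then $\bA_0=0$ outside $\Omega^{(k_0)}$ and
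\begin{equation}\label{A0}
\big\|\,|\bA_0|\,|\bw|\,\big\|_{\Omega^{(k_0)}}\le\frac18\|\nabla\bw\|_{\Omega^{(k_0)}}\qquad\forall\,\bw\in W .
\end{equation}
In the symmetric case the fields $\bA_j$ and $\bh$ are axially symmetric. We then replace $\bA_0$ by its average over rotations, which preserves \eqref{A0} by Minkowski's inequality.

The field $\bA=\bA_0+\sum_j\bA_j$ belongs to $W^{1,2}_{loc}$, is solenoidal, equals $\ba$ on $\Gamma$ and has the fluxes $F_j$. With $q_{j,k}$ from \eqref{N} we set
\[
Q_j(k)=\sum_{i<k}q_{j,i},\qquad Q(\bk)=\sum_{j=1}^JQ_j(k_j).
\]

\begin{lem}\label{ext}
Let $k_j\ge k_0$ for all $j$. Then $\|\nabla\bA\|^2_{\Omega(\bk)}\le K+cQ(\bk)$. For all $\bfeta\in W^{1,2}_0(\Omega(\bk))$ and all solenoidal $\bw\in W$,
\begin{gather}
\Big|\int_\Omega(\bw\cdot\nabla)\bfeta\cdot\bA\,dx\Big|\le\frac14\,\|\nabla\bw\|_{\Omega(\bk)}\|\nabla\bfeta\|_\Omega,\label{LH}\\
\Big|\int_\Omega\big((\bA\cdot\nabla)\bfeta\cdot\bA-\nabla\bA:\nabla\bfeta\big)\,dx\Big|\le\big(K+cQ(\bk)\big)^{1/2}\|\nabla\bfeta\|_\Omega .\label{res}
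\end{gather}
On every block with $k\ge k_0$,
\begin{equation}\label{Aw}
\big\|\,|\bA|\,|\bw|\,\big\|_{\omega_k}\le c\,(1+R_k)\|\nabla\bw\|_{\omega_k}\qquad\forall\,\bw\in W .
\end{equation}
\end{lem}

\begin{proof}
The first assertion follows from \eqref{N}. Let $\bB=\sum_j\bB_j$ and $\bC=\sum_j\bC_j$. Since $\dv\bw=0$ and $\bfeta$ has zero trace,
\[
\int_\Omega(\bw\cdot\nabla)\bfeta\cdot\bA\,dx=\int_\Omega(\bw\cdot\nabla)\bfeta\cdot(\bA_0+\bC)\,dx-\int_\Omega(\bw\cdot\nabla)\bB\cdot\bfeta\,dx .
\]
We estimate the term with $\bA_0$ by \eqref{A0}. For the others we sum \eqref{eps} over the blocks of $\Omega(\bk)$. This gives \eqref{LH}.

Similarly, the integral in \eqref{res} equals
\[
\int_\Omega(\bA\otimes\bA-\bB\otimes\bB-\nabla\bA):\nabla\bfeta\,dx-\int_\Omega\dv(\bB\otimes\bB)\cdot\bfeta\,dx .
\]
The contribution of $\Omega^{(k_0)}$ is at most $K\|\nabla\bfeta\|_\Omega$. By \eqref{H}, every other block contributes at most $c\|N\|_{\omega_k}\|\nabla\bfeta\|_{\omega_k}$. So \eqref{res} follows from \eqref{N}.

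Finally, $|\bA|\le c/(gd)+R/g$ on the blocks with $k\ge k_0$, and \eqref{H} gives \eqref{Aw}.
\end{proof}

\section{Existence Theorem}

\begin{defi}\label{weak}
A weak solution of \eqref{NS} is a solenoidal field $\bu\in W^{1,2}_{loc}$ which equals $\ba$ on $\Gamma$, has flux $F_j$ through every cross section of $D_j$, and satisfies
\begin{equation}\label{wf}
\nu\int_\Omega\nabla\bu:\nabla\bfeta\,dx-\int_\Omega(\bu\cdot\nabla)\bfeta\cdot\bu\,dx=\langle\bff,\bfeta\rangle\qquad\forall\,\bfeta\in J_0^\infty(\Omega).
\end{equation}
\end{defi}

\begin{theo}\label{main}
Let assumptions {\rm(i)--(iv)} of Section~3 hold. There is a constant $c_*>0$, depending only on the shapes of the ends, with the following property. If \eqref{star} holds for some $R_*$, then problem \eqref{NS} has a weak solution $\bu$. For every $\bk$ it satisfies
\begin{equation}\label{est}
\nu\int_{\Omega(\bk)}|\nabla\bu|^2dx\le c\int_{\Omega(\bk)\setminus\Omega_0}\frac{U^3}{g}\,dx+K\Big(1+\int_{\Omega(\bk)\setminus\Omega_0}\frac{U^2}{g^2}\,dx\Big).
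\end{equation}
Here $c$ depends only on the shapes of the ends, and $K$ does not depend on $\bk$. In the symmetric case $\bu$ is axially symmetric.
\end{theo}

In an outlet and in a cusp, respectively,
\[
|g'|R^{3/2}=\Big(\frac{|F|}{\nu|\sigma|}\Big)^{3/2}\frac{|g'|}{g^{3/2}},\qquad
|g'|R^{3/2}=\lambda(b_+-b_-)\Big(\frac{|F|}{2\pi\nu}\Big)^{3/2}r^{\lambda-5/2}.
\]
So the theorem has the following consequence.

\begin{cor}\label{cor}
Let {\rm(i)--(iv)} hold. Suppose that $\lambda>5/2$ for each cusp, and that each outlet satisfies either $\inf g>0$ or
\[
\lim_{\tau\to0}\ \sup\big\{|g'(t)|\,g^{-3/2}(t):\ g(t)\le\tau\big\}=0 .
\]
Then problem \eqref{NS} has a weak solution, with no restriction on $\nu$ or on the size of $\ba$, $\bff$ and the $F_j$. This applies in particular to $g(t)=(1+t)^{-\alpha}$, $0<\alpha<2$. Ends with $\alpha=2$ or $\lambda=5/2$ are also admissible if their ratio $|F_j|/\nu$ is small.
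\end{cor}

For the proof we need two more lemmas. Put $\kappa_k=g_k^2\,|\omega_k|^{-1/2}$.

\begin{lem}\label{blocks}
Let $\bw\in W$ and let $\phi\in L^2(\omega_k)$ have zero mean. In the symmetric case assume that both are axially symmetric. Then
\begin{equation}\label{L4}
\|\bw\|^2_{L^4(\omega_k)}\le c\,\kappa_k\|\nabla\bw\|^2_{\omega_k},
\end{equation}
and there is $\bz\in W^{1,2}_0(\omega_k)$, axially symmetric in the symmetric case, with
\begin{equation}\label{divk}
\dv\bz=\phi,\qquad\|\nabla\bz\|_{\omega_k}\le c\,\|\phi\|_{\omega_k}.
\end{equation}
\end{lem}

\begin{proof}
Let $\tau=(t-t_k)/(t_{k+1}-t_k)$. Consider first an outlet. After a dilation by $1/g_k$, the coordinates $(x'/g,\tau)$ represent $\omega_k$ as the image of the fixed cylinder $\Pi=\sigma\times(0,1)$ under a diffeomorphism $T$. By \eqref{L}, the first and second derivatives of $T$ and $T^{-1}$ are bounded uniformly in $k$. The Sobolev inequality on $\Pi$ and \eqref{H} give \eqref{L4}, since $\kappa_k$ is comparable to $g_k^{1/2}$. For \eqref{divk} we solve $\dv\widehat\bz=(\phi\circ T)\det DT$ on $\Pi$ by Lemma~\ref{bog}. We then take the Piola transform $\bz=(DT\,\widehat\bz/\det DT)\circ T^{-1}$ and undo the dilation, under which \eqref{divk} is invariant. In the symmetric case we average $\bz$ over rotations.

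In a cusp let $\omega_k'$ be the meridional section of $\omega_k$, and let $r_k=r_0-t_k$. Since $g\le Lr$, we have $r_k/2\le r\le r_k$ on $\omega_k'$. In the coordinates $(s,\tau)$, the dilated domain $\omega'_k/g_k$ is an image of the unit square with uniform bounds as above. The plane Sobolev inequality for the function $|\bw|$ gives
\[
\|\bw\|^2_{L^4(\omega_k)}\le c\,r_k^{1/2}\|\bw\|^2_{L^4(\omega'_k)}\le c\,r_k^{1/2}g_k\big\|\nabla|\bw|\big\|^2_{\omega'_k}\le c\,g_k\,r_k^{-1/2}\|\nabla\bw\|^2_{\omega_k}.
\]
This is \eqref{L4}, because $|\omega_k|$ is comparable to $r_kg_k^2$. Next we solve $\partial_rz_1+\partial_{x_3}z_2=r\phi$ in $W^{1,2}_0(\omega_k')$ as before, and put $\bz=(z_1\be_r+z_2\be_3)/r$. Then $\dv\bz=\phi$. The terms of $\nabla\bz$ without derivatives of $z_1,z_2$ are controlled by the Poincar\'e inequality, since $g_k\le Lr_k$. This proves \eqref{divk}.
\end{proof}

The next lemma is the only place where the exponent $3/2$ in \eqref{star} is needed.

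\begin{lem}\label{count}
In each end and for all $k$,
\begin{equation}\label{cnt}
(1+R_k)\,q_k+\kappa_k\,q_k^{3/2}\le c_2\,c_*\,Q_j(k)+K .
\end{equation}
\end{lem}

\begin{proof}
We may assume $F\ne0$. Choose $g_*>0$ so small that $g_k<g_*$ implies $2g_k<g(0)$ and $R_k\ge\max\{2R_*,K_0\}$.

On the blocks with $g_k\ge g_*$ the left-hand side of \eqref{cnt} is bounded. Indeed, a cusp has only finitely many such blocks. In an outlet they satisfy $R_k\le K$, $q_k\le Kg_k^{-3}$ and $\kappa_k\le cg_k^{1/2}$.

Let $g_k<g_*$. Then
\[
q_k\le c\,|\omega_k|\,R_k\,\frac{U_k^2}{g_k^2}\le c\,|F|\,U_k^2,\qquad\kappa_k\,q_k^{1/2}\le c\,g_kU_kR_k^{1/2}=c\,R_k^{3/2}.
\]
So the left-hand side of \eqref{cnt} is at most $c|F|U_k^2R_k^{3/2}$.

Let $t_*$ be the last point before $t_k$ at which $g=2g_k$. On $(t_*,t_k)$ we have $g<2g_k$, and hence $R\ge R_k/2\ge R_*$ and $U\ge U_k/4$. By \eqref{star},
\[
g_k=g(t_*)-g(t_k)\le3c_*R_k^{-3/2}\,(t_k-t_*).
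\]
Since $SRU^2/g^2=|F|U^2/g$, we obtain
\[
Q_j(k)\ge\int_{t_*}^{t_k}\frac{|F|\,U^2}{g}\,dt\ge\frac{|F|\,U_k^2\,(t_k-t_*)}{32\,g_k}\ge\frac{|F|\,U_k^2\,R_k^{3/2}}{96\,c_*}.
\]
This proves \eqref{cnt}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
We keep $\nu=1$ and seek $\bu=\bA+\bv$.

\emph{Step 1. Truncated domains.} For $l>k_0$ we look for $\bv=\bv^{(l)}\in H(\Omega^{(l)})$ such that
\begin{equation}\label{appr}
\int_\Omega\nabla\bv:\nabla\bfeta\,dx=\int_\Omega\big((\bA+\bv)\cdot\nabla\big)\bfeta\cdot\bv\,dx+\int_\Omega(\bv\cdot\nabla)\bfeta\cdot\bA\,dx+\mathcal F(\bfeta)
\end{equation}
for all $\bfeta\in H(\Omega^{(l)})$, where
\[
\mathcal F(\bfeta)=\int_\Omega\big((\bA\cdot\nabla)\bfeta\cdot\bA-\nabla\bA:\nabla\bfeta\big)\,dx+\langle\bff,\bfeta\rangle .
\]
The embedding of $H(\Omega^{(l)})$ in $L^4$ is compact. Hence \eqref{appr} is an equation $\bv=\mathcal T\bv$ with a continuous compact operator $\mathcal T$. Suppose that $\bv=\vartheta\,\mathcal T\bv$ with $0\le\vartheta\le1$, and take $\bfeta=\bv$. The first integral on the right of \eqref{appr} vanishes, and \eqref{LH} gives $\frac34\|\nabla\bv\|^2_\Omega\le|\mathcal F(\bv)|$. This bounds $\bv$ uniformly in $\vartheta$, so the Leray--Schauder theorem yields a solution.

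In the symmetric case we apply this argument in the subspace of axially symmetric fields. Both sides of \eqref{appr} are then unchanged when $\bfeta$ is replaced by its average over rotations. So \eqref{appr} holds for all $\bfeta\in H(\Omega^{(l)})$.

\emph{Step 2. A local energy inequality.} We use the cut-off test functions of \cite{LS}, \cite{Sol}, in the blockwise form given in \cite{CKPX}. Put
\[
y(\bk)=\|\nabla\bv\|^2_{\Omega(\bk)},\qquad\E_{j,k}=\|\nabla\bv\|^2_{\omega_{j,k}} .
\]
Fix $\bk$ with all $k_j\ge k_0$. Let $\omega$ be the union of the blocks $\omega_{j,k_j}$, and let $\E=\sum_j\E_{j,k_j}$. Let $\xi$ be the continuous function which equals $1$ in $\Omega(\bk)$, is affine in $t$ on each block of $\omega$, and vanishes beyond these blocks.

The flux of $\bv$ through every cross section is zero, so $\bv\cdot\nabla\xi$ has zero mean on each block. By Lemma~\ref{blocks} we solve $\dv\bz=-\bv\cdot\nabla\xi$ on each block of $\omega$, taking $\bz=0$ if $k_j\ge l$. Then
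\[
\bV=\xi\bv+\bz
\]
belongs to $H(\Omega^{(l)})$ and to $W^{1,2}_0(\Omega(k_1+1,\dots,k_J+1))$, and $\bV=\bv$ in $\Omega(\bk)$. Since $|\nabla\xi|\le c/g$, the inequalities \eqref{H} and \eqref{divk} give
\begin{equation}\label{V}
\|\nabla\bV\|^2_{\omega_{j,k_j}}\le c\,\E_{j,k_j}.
\end{equation}

We insert $\bfeta=\bV$ in \eqref{appr} and use $\int_\Omega((\bA+\bv)\cdot\nabla)\bV\cdot\bV\,dx=0$. The result is
\begin{multline*}
y(\bk)=-\int_\omega\nabla\bv:\nabla\bV\,dx+\int_\omega\big((\bA+\bv)\cdot\nabla\big)\bV\cdot(\bv-\bV)\,dx\\
+\int_\Omega(\bv\cdot\nabla)\bV\cdot\bA\,dx+\mathcal F(\bV).
\end{multline*}
By \eqref{V}, the first term is at most $c\E$. By \eqref{Aw}, \eqref{L4} and \eqref{V}, the second is at most
\[
c\sum_j\Big((1+R_{j,k_j})\,\E_{j,k_j}+\kappa_{j,k_j}\,\E_{j,k_j}^{3/2}\Big).
\]
By \eqref{LH}, the third is at most $\frac14y(\bk)+c\E$. By \eqref{res} and Young's inequality, the fourth is at most
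\[
\frac14\,y(\bk)+c\E+K+cQ(\bk)+c\sum_jq_{j,k_j}.
\]
Altogether,
\begin{equation}\label{SV}
y(\bk)\le K+c_1Q(\bk)+c_1\sum_{j=1}^J\Big(q_{j,k_j}+(1+R_{j,k_j})\,\E_{j,k_j}+\kappa_{j,k_j}\,\E_{j,k_j}^{3/2}\Big),
\end{equation}
with constants independent of $\bk$ and $l$.

\emph{Step 3. Estimates independent of $l$.} The constants $c_1$ and $c_2$ depend only on the shapes of the ends. We set
\[
c_3=1+2c_1+(2c_1)^{3/2},\qquad c_*=\min\Big\{\varepsilon,\frac1{c_2c_3}\Big\}.
\]
Given $\bk$ as in Step~2, let $k_j'$ be the smallest index $k\ge k_j$ for which
\[
\E_{j,k}\le2c_1\,q_{j,k}.
\]
Such an index exists, because $\E_{j,k}=0$ for $k\ge l$. On the blocks with $k_j\le k<k_j'$ the opposite inequality holds. Therefore
\begin{equation}\label{low}
y(\bk')\ge y(\bk)+2c_1\big(Q(\bk')-Q(\bk)\big).
\end{equation}
Now apply \eqref{SV} to $\bk'$. By the choice of $k_j'$ and Lemma~\ref{count}, the $j$-th term of the sum is at most
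\[
c_3\Big((1+R_{j,k'_j})\,q_{j,k'_j}+\kappa_{j,k'_j}\,q_{j,k'_j}^{3/2}\Big)\le Q_j(k_j')+K .
\]
Hence $y(\bk')\le K+2c_1Q(\bk')$. Comparing this with \eqref{low}, we arrive at
\begin{equation}\label{final}
\|\nabla\bv^{(l)}\|^2_{\Omega(\bk)}\le K+2c_1Q(\bk)\qquad\text{for all }l>k_0 .
\end{equation}

\emph{Step 4. Passage to the limit.} By \eqref{final}, \eqref{V} and the Friedrichs inequality for $\bV$, the sequence $\bv^{(l)}$ is bounded in $W^{1,2}(\Omega(\bk))$ for every $\bk$. A diagonal subsequence converges to some $\bv$, weakly in each of these spaces and strongly in $L^4$ on compact subsets of $\Omega$. The limit is solenoidal, vanishes on $\Gamma$, has zero flux through each cross section and satisfies \eqref{final}.

Any $\bfeta\in J_0^\infty(\Omega)$ is admissible in \eqref{appr} for large $l$. In the limit we get \eqref{wf} for $\bu=\bA+\bv$. By \eqref{final} and Lemma~\ref{ext},
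\[
\|\nabla\bu\|^2_{\Omega(\bk)}\le K+cQ(\bk).
\]
After enlarging $K$, this holds for all $\bk$. Since $RU^2/g^2=U^3/g$, it is \eqref{est} for $\nu=1$. The scaling at the beginning of Section~4 gives \eqref{est} for every $\nu$, with the same $c$.
\end{proof}

\begin{remark}
For any weak solution the flux condition and \eqref{H} give
\[
\int_{\omega_k}|\nabla\bu|^2dx\ge c^{-1}\int_{\omega_k}\frac{U^2}{g^2}\,dx .
\]
So the Dirichlet integral is infinite if $g\to0$ along an end with nonzero flux. In such an end the first term on the right of \eqref{est} dominates the second. It expresses the bound $U^3/g$ on the dissipation per unit volume, known for straight channels from \cite{CD}.
\end{remark}

\begin{remark}\label{open}
The construction of the extension only needs $|g'|R$ to be small. The stronger condition \eqref{star} comes from the cubic term in \eqref{SV}, and we do not know whether it is necessary for solvability. Theorem~\ref{main} does not cover outlets which narrow faster than $t^{-2}$, sources at the tip of a horn or a cone, or contacts of order $\lambda<5/2$, such as that of two balls.
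\end{remark}

\end{document}
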